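# Linear phononics at the speed limit in ion traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the radial modes of trapped ions can be manipulated through their trapping frequencies. For a weakly coupled chain of $n$ ions, we show that shallow, piecewise constant modulations produce any linear optical transformation $S$ in $O(n+\ln(1/w)+\ln\|S\|)$ trap periods, where $w$ is the weakest Coulomb coupling. The result is exact: all couplings stay on and no rotating wave approximation is made. The phonon hopping time is therefore not a fundamental limit. With static frequency offsets and a weaker coupling, two global waveforms suffice if $n$ is replaced by $n^2$. Both durations are optimal up to a constant factor.

---

The vibrations of trapped ions have become a register for continuous variable quantum information, and small programmable phonon networks now operate in the laboratory [1]. Serafini, Retzker and Plenio [2] showed that control of the individual trapping frequencies gives access to all of linear optics on the radial modes. Their gates are approximate, because counter-rotating terms and off-resonant couplings are dropped. Moreover, a generic operation needs of order $n^2$ beam splitters, each lasting about one hopping time.

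Later proposals suppress the unwanted couplings by transport or decoupling [3]. Parallel meshes and shaped couplings shorten passive operations to $O(n)$ inverse couplings [4]. One site is known to control a nearest-neighbour chain, though with no bound on the time [5], and $\ell$-mode operations can be built from $4^\ell$ uses of a generic coupler together with arbitrary single-mode gates [6]. Squeezing can also enhance a weak interaction [7,8]. The general scheme of this kind, Hamiltonian amplification [7], multiplies a given Hamiltonian by a constant, and becomes exact in the limit of infinitely strong and fast pulses. To our knowledge, the time needed for an arbitrary operation with limited controls has remained unknown.

Here we find that time up to a constant factor. It grows only logarithmically with the inverse coupling, whereas it is proportional to the inverse coupling for every scheme with bounded squeezing. We keep the commensurate frequencies of Ref. [2], and take from Refs. [7,8] the idea of letting an interaction act on amplified quadratures. There are two new ingredients. One is a short pulse that prepares $n$ modes of different frequencies for the undoing of an arbitrarily large amplification. The other is a weak pulse that programs all pairs of modes at once.

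***The trap*** – Take $n\ge2$ identical ions of mass $m$ and charge $q$, at arbitrary equilibrium positions $z_1<\dots<z_n$ on the trap axis. We set $\hbar$, $m$ and a reference radial frequency $\omega_0$ to 1, so that a trap period is $2\pi$. As in Ref. [2] we use the harmonic approximation,

$$
\hat H=\tfrac12\hat p^{\sf T}\hat p+\tfrac12\hat x^{\sf T}K(t)\hat x,\qquad K(t)={\rm diag}\Big(\omega_j(t)^2-\sum_l w_{jl}\Big)+W. \tag{1}
$$

The matrix $W$ has zero diagonal and entries $w_{jk}=q^2/(4\pi\varepsilon_0m\omega_0^2|z_j-z_k|^3)$. Let $\kappa=\max_j\sum_kw_{jk}$ and $w=w_{1n}=\min_{j\ne k}w_{jk}$. The triangle inequality and $(a+b)^3\le4(a^3+b^3)$ give, for distinct $j,k,l$,

$$
w_{jl}w_{lk}\le4w_{jk}(w_{jl}+w_{lk}),\qquad\text{hence}\qquad\sum_lw_{jl}w_{lk}\le8\kappa w_{jk}. \tag{2}
$$

The operators $(\hat x,\hat p)$ evolve by a symplectic matrix, the propagator, which solves $\dot S=\begin{pmatrix}0&1\\-K&0\end{pmatrix}S$ and fixes the unitary evolution up to a global phase.

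Fix a modulation depth $0<\eta\le1/2$. We call a schedule *admissible* if $|\omega_j(t)^2-1|\le\eta$ and every control waveform is piecewise constant, holding each value for at least $\tau=\pi/4$. Matrix norms are operator norms unless stated otherwise. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend on $\eta$ only and may change from line to line.

***Linear phononics*** – We shall prove two statements.

**(A)** *If $\kappa\le c/n$, every $S\in{\rm Sp}(2n,\mathbb R)$ is exactly the propagator of an admissible schedule of duration*

$$
T\le C\,[\,n+\ln(1/w)+\ln\|S\|\,]. \tag{3}
$$

**(B)** *Let $\beta_j=\frac12+\frac{z_j-z_1}{2(z_n-z_1)}$ (a gradient along the axis) or $\beta_j=\delta_{j1}$ (one addressed ion). If $\kappa\le c/n^2$, there are static offsets $\bar\omega_j$ such that every $S$ is exactly the propagator of an admissible schedule with only two waveforms $u$ and $v$:*

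$$
\omega_j(t)^2=\bar\omega_j^2+u(t)+\beta_jv(t),\qquad T\le C\,[\,n^2+\ln(1/w)+\ln\|S\|\,]. \tag{4}
$$

The hypothesis of (A) says that the coupling is small compared with the step of an $n$-rung frequency ladder, as Ref. [2] also assumes. Either hypothesis can be met by relaxing the axial confinement. Dividing all couplings by a power of $n$ adds only $O(\ln n)$ to the bounds.

The two proofs run together. We write $\omega_j^2=\bar\omega_j^2+u(t)+v_j(t)$, with $v_j=\beta_jv$ in case (B). After tuning the offsets, we construct three stages: amplification and alignment, which use only $u$, and programming, which uses only the $v_j$. These stages form a block, and 26 blocks realise any $S$.

*Tuning* – Let $\delta\le\eta/12$ be a small number, to be fixed below in terms of $\eta$. We want the normal mode frequencies to be

$$
\nu_a=1+k_a/N\in[1,1+\delta],\qquad N=\lceil k_n/\delta\rceil, \tag{5}
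$$

with increasing integers $k_a$. For (A) take $k_a=a$. For (B) take $k_a=2pa+(a^2\bmod p)$, with a prime $n<p\le2n$. The sums $k_a+k_b$ with $a\le b$ are then distinct [9], since such a sum determines $a+b$ and $a^2+b^2$ modulo $p$. Thus $N=O(n)$ for (A) and $N=O(n^2)$ for (B). The numbers $\lambda_a=\nu_a^2$ are at least $\Delta=2/N$ apart, and we choose $c$ in the hypotheses so that $\kappa\le\Delta/100$.

Offsets giving this spectrum exist by a standard argument [10]. On the cube $|d_a-\lambda_a|\le\kappa$, let $\lambda_a(d)$ be the ordered eigenvalues of ${\rm diag}(d)+W$. Weyl's inequality gives $|\lambda_a(d)-d_a|\le\kappa$, so $d\mapsto d+\lambda-\lambda(d)$ maps the cube into itself. By Brouwer's theorem it has a fixed point $d$, at which $\lambda(d)=\lambda$. We set $\bar\omega_j^2=d_j+\sum_lw_{jl}$. Then $|\bar\omega_j^2-1|\le4\delta\le\eta/3$, which leaves a range $\eta/3$ for each of $u$ and $v_j$.

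We also need the eigenvectors. If $\psi$ belongs to $\lambda_b$, the numbers $\phi_j=(\lambda_b-d_j)\psi_j$ with $j\ne b$ obey

$$
\phi_j=w_{jb}\psi_b+\sum_{l\ne b}\frac{w_{jl}\,\phi_l}{\lambda_b-d_l}.
$$

By Eq. (2), the sum is a linear map of norm at most $8\kappa/(0.99\Delta)\le8/99$ for the norm $\max_j|\phi_j|/w_{jb}$. Hence $\psi_b\neq0$, and for $\psi_b=1$ we get $|\phi_j/w_{jb}-1|\le8/91$.

Put $e_{jb}=w_{jb}/|\lambda_j-\lambda_b|$, so that $e_{jb}\ge w$ and $\sum_{j\ne b}e_{jb}\le1/100$. After normalisation, the orthogonal matrix $V$ of eigenvectors satisfies

$$
V_{bb}\ge0.99,\qquad0.9\,e_{jb}\le|V_{jb}|\le1.1\,e_{jb}\quad(j\ne b). \tag{6}
$$

For distinct $j,a,b$, the inequality $|\lambda_a-\lambda_b|\le|\lambda_j-\lambda_a|+|\lambda_j-\lambda_b|$ and Eq. (2) then yield

$$
|V_{ja}V_{jb}|\le\frac{2.42\,w_{ja}w_{jb}}{\Delta\,|\lambda_a-\lambda_b|},\qquad\sum_{j\ne a,b}|V_{ja}V_{jb}|\le0.2\,e_{ab}. \tag{7}
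$$

The common waveform $u$ does not mix the normal modes. Held constant for a time $t$, it acts on the quadratures $\nu_a^{1/2}(V^{\sf T}\hat x)_a$ and $\nu_a^{-1/2}(V^{\sf T}\hat p)_a$ by $M_{\nu_a}(u,t)$, where

$$
M_\nu(u,t)=\exp\left[t\begin{pmatrix}0&\nu\\-\nu-u/\nu&0\end{pmatrix}\right].
$$

Free motion is the rotation $R(\nu t)=M_\nu(0,t)$. It returns exactly to the identity at the revival time $T_0=2\pi N$, which we divide into $8N$ ticks of length $\tau$.

*Amplification* – We squeeze by repeated frequency jumps [11]. Let $\alpha^2=1+\eta/3$. One cell consists of $u=\eta/3$ for a time $\pi/(2\alpha)$, followed by $u=0$ for a time $\pi/2$. At $\nu=1$ its matrix is $-{\rm diag}(\alpha,1/\alpha)$, which has distinct eigenvalues. On an interval $1\le\nu\le1+\delta_0$ depending only on $\eta$, the matrix of a cell can therefore be written as

$$
-Q(\nu)\,{\rm diag}\big(\mu(\nu),1/\mu(\nu)\big)\,Q(\nu)^{-1}.
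$$

Here $Q$ and $\mu$ are smooth, $\det Q=1$, $Q(1)=1$ and $\alpha^{0.9}\le\mu\le\alpha^{1.1}$. We take $\delta\le\delta_0$.

An even number $L$ of cells lasts at most $\pi L$. It stretches the first column of $Q_a=Q(\nu_a)$ by $g_a=\mu(\nu_a)^L$ and shrinks the second by the same factor, with

$$
g^{0.9}\le g_a\le g^{1.1},\qquad g=\alpha^L. \tag{8}
$$

*Alignment* – A second amplification undoes the first if, in between, each stretched direction is mapped exactly onto the shrinking one. A quarter period of free motion does this only at $\nu=1$. We therefore precede it by one revival during which $u$ takes a value $u_\ell$ on tick $\ell=0,\dots,8N-1$. Since $R(\nu_aT_0)=1$, the whole stage acts on mode $a$, with $\nu=\nu_a$, as

$$
Z_a(u)=R(\nu\pi/2)\,E_{8N-1}(u_{8N-1})\cdots E_0(u_0),
$$

where $E_\ell(u)=R(-\nu\ell\tau)E_0(u)R(\nu\ell\tau)$ and $E_0(u)=R(-\nu\tau)M_\nu(u,\tau)$. We must solve the $n$ equations

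$$
f_a(u)\equiv[Q_a^{-1}Z_a(u)Q_a]_{11}=0,
$$

with bounds independent of $n$. Until $\delta$ is fixed, the constants do not depend on $\delta$ either.

The numbers $\zeta_a=e^{2i\nu_a\tau}$ are distinct $8N$-th roots of unity, close to $i$. For $y\in\mathbb C^n$, let $\|y\|_*$ be the least value of $\sum_\ell|c_\ell|$ over all representations $y_a=\sum_{\ell=0}^{8N-1}c_\ell\zeta_a^\ell$. This norm is submultiplicative for entrywise products and invariant under conjugation. It dominates $\max_a|y_a|$, and $\|\zeta^\ell\|_*=1$. If $y_a=y(\nu_a)$ for a smooth function $y$, then

$$
\|y\|_*\le|y(1)|+C\sqrt\delta\,\max|y'|. \tag{9}
$$

To see this, extend $y-y(1)$ by reflection about $1+\delta$, and then by zero, to a continuous function of $\nu$ with period 4. By the Cauchy–Schwarz and Parseval relations, the absolute sum of its Fourier coefficients is at most $C\sqrt\delta\max|y'|$. It remains to reduce the powers of $\zeta=e^{2i\nu\tau}$ modulo $8N$.

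Give $2\times2$ matrices the largest row sum of the norms $\|\cdot\|_*$ of their entries. The entries of $E_\ell$ are combinations of those of $E_0$, with coefficients affine in $\zeta^{\pm\ell}$. By Eq. (9), the first two derivatives of $E_\ell(u)$ are therefore bounded by $C$ for $|u|\le1$, and $E_\ell(0)=1$.

Any product of the $E_\ell$ is thus bounded by $e^{C\|u\|_1}$, where $\|u\|_1=\sum_\ell|u_\ell|$. All second partial derivatives of $f$ are then bounded by $C$ on the ball $\|u\|_1\le1$. Writing $\mathcal L=f'(0)$, we obtain

$$
\|f(u+h)-f(u)-\mathcal Lh\|_*\le Cr\|h\|_1 \tag{10}
$$

whenever $\|u\|_1,\|u+h\|_1\le r\le1$. Also $\|f(0)\|_*\le C\sqrt\delta$ by Eq. (9), since $R(\pi/2)_{11}=0$.

The derivative has the form

$$
(\mathcal Lh)_a=\sum_\ell h_\ell\,\big[\sigma_0(\nu_a)+{\rm Re}\,(\sigma(\nu_a)\zeta_a^\ell)\big],
$$

with fixed smooth functions $\sigma_0$ and $\sigma$. At $\nu=1$ the bracket is $-\int_{\ell\tau}^{(\ell+1)\tau}\cos^2t\,dt$. Hence $\sigma(1)=-\frac12\int_0^\tau e^{2it}dt\ne0$, and $\|1/\sigma\|_*\le C$ for small $\delta$.

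We can now solve $\mathcal Lh=y$ for any real $y$. Fix a smooth function $\chi$ on the unit circle that equals 1 near $i$ and vanishes near $1$ and $-i$. Multiply a minimal representation of $y/\sigma$ by the Fourier series of $\chi$ and reduce the powers modulo $8N$. Let $h_\ell$ be twice the real part of the resulting coefficients. Then $\sum_\ell h_\ell\zeta_a^\ell=y_a/\sigma(\nu_a)$ and $\sum_\ell h_\ell=0$. Thus $\mathcal Lh=y$, with $\|h\|_1\le C_1\|y\|_*$ for a constant $C_1$.

Starting from $u=0$, iterate $u\mapsto u+h$ with $\mathcal Lh=-f(u)$, as in Graves' theorem [12]. Put $r=2C_1\|f(0)\|_*=O(\sqrt\delta)$. For small $\delta$, Eq. (10) shows that each step at least halves $\|f(u)\|_*$, so the iterates stay in the ball of radius $r$. They converge to a zero of $f$.

We now fix $\delta$ so small that this solution has $|u_\ell|\le\eta/3$, and that $Q_a^{-1}Z_aQ_a$ is within $1/2$ of $R(\pi/2)$. Its upper right entry $b_a$ then lies in $[1/2,3/2]$. Replacing $Q_a$ by $Q_a\,{\rm diag}(b_a^{1/2},b_a^{-1/2})$ makes this entry equal to 1.

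From here on we use the columns of $Q_a$ as the basis for mode $a$, and call this the *working frame*. The change of frame from $(\hat x,\hat p)$ is symplectic, has norm at most $C$, and does not depend on $L$. In the working frame the amplification and the alignment are exactly

$$
A=\begin{pmatrix}G&0\\0&G^{-1}\end{pmatrix},\qquad Z=\begin{pmatrix}0&1\\-1&D\end{pmatrix}, \tag{11}
$$

where $G={\rm diag}(g_a)$ and $D$ is diagonal with $\|D\|\le1/2$.

*Programming* – Set $u=0$ and apply weak waveforms $v_j$, constant on each tick, for one revival. Let $\rho=\int_0^{T_0}\max_j|v_j|\,dt\le1$. Free motion is bounded and returns to the identity, so the Dyson series gives the propagator

$$
Y=1+Y^{(1)}+O(\rho^2),\qquad\|Y^{(1)}\|\le C\rho.
$$

Under free motion, the first working quadrature of mode $a$ enters $(V^{\sf T}\hat x)_a$ with coefficient ${\rm Re}(\gamma_ae^{i\nu_at})$. Here $\gamma_a=\nu_a^{-1/2}[(Q_a)_{11}-i(Q_a)_{21}]$, and $c\le|\gamma_a|\le C$. The lower left block of $Y^{(1)}$ thus has entries

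$$
-\sum_jV_{ja}V_{jb}\int_0^{T_0}v_j(t)\,{\rm Re}(\gamma_ae^{i\nu_at})\,{\rm Re}(\gamma_be^{i\nu_bt})\,dt. \tag{12}
$$

We show that this block can be made equal to any small real symmetric matrix $y$.

For integer $s$, let $\tilde v_j(s)=\int_0^{T_0}v_j(t)e^{ist/N}dt$. This is the discrete Fourier transform of the $8N$ tick values, multiplied by $\int_0^\tau e^{ist/N}dt$. That factor has modulus at least $c$ for $2N\le s<3N$. We may therefore prescribe $\tilde v_j(s)$ freely in this range, fix the conjugate coefficients by reality, and set all others to zero. The resulting waveform obeys $\max_t|v_j|\le C\max_s|\tilde v_j(s)|$.

The difference frequencies correspond to $|s|<N$, so they drop out of Eq. (12) exactly. With $s_{ab}=2N+k_a+k_b$, it is enough to solve

$$
\sum_jV_{ja}V_{jb}\,\tilde v_j(s_{ab})=-\frac{2y_{ab}}{\gamma_a\gamma_b}\qquad(a\le b). \tag{13}
$$

In case (A), fix $s$. The pairs $a\le b$ with $s_{ab}=s$ have distinct smaller indices $a$. Keep the corresponding $\tilde v_a(s)$ as unknowns and set the rest to zero. In a row with $a<b$, the unknown $\tilde v_b(s)$ does not occur, because every retained index is at most $(a+b)/2$. By Eqs. (6) and (7), the diagonal coefficient of that row has modulus at least $0.89e_{ab}$, while the other moduli sum to at most $0.2e_{ab}$. In a row with $a=b$, the corresponding numbers are $0.98$ and $0.02$. The system is strictly diagonally dominant with margin at least $w/2$, so its solution is at most $C\max|y_{ab}|/w$.

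In case (B), each $s$ occurs in at most one equation, and $\tilde v(s)$ has coefficient $\sum_j\beta_jV_{ja}V_{jb}$. For one addressed ion, this has modulus at least $(0.9w)^2$ by Eq. (6).

For the gradient, the coefficient is at least $1/2$ when $a=b$. When $a\ne b$, orthogonality lets us replace $\beta_j$ by $\beta_j-\beta_a$. The term $j=b$ then has modulus at least $0.89|\beta_b-\beta_a|e_{ab}$. For the other terms we use

$$
|z_j-z_a|\,w_{ja}w_{jb}\le8\,|z_b-z_a|\,w_{ab}(w_{ja}+w_{jb}).
$$

This follows from Eq. (2) if $|z_j-z_a|\le2|z_b-z_a|$, and from $|z_j-z_a|w_{ja}\le|z_b-z_a|w_{ab}$ otherwise. By Eq. (7), these terms contribute at most $0.39|\beta_b-\beta_a|e_{ab}$. The coefficient therefore has modulus at least $\frac12|\beta_b-\beta_a|e_{ab}\ge w/4$.

In every case we have found waveforms, linear in $y$, with

$$
\max_{j,t}|v_j|\le C\max|y_{ab}|/w^2,\qquad\rho\le CN\max|y_{ab}|/w^2. \tag{14}
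$$

*Blocks* – Given a real symmetric matrix $B$, we amplify, program $y=G^{-1}BG^{-1}$, align, and amplify again. Put $\Gamma=N(1+\|B\|)/w^2$. Equations (8) and (14) give $\rho=O(\Gamma g^{-1.8})$, and the schedule is admissible once $g\ge C\Gamma$. Its propagator is $AZYA=(AZA)(A^{-1}YA)$.

By Eq. (11), the first factor is $\begin{pmatrix}0&1\\-1&DG^{-2}\end{pmatrix}$. The lower left block of the second factor is

$$
GY_{21}G=B+O(g^{2.2}\rho^2)=B+O(\Gamma^2g^{-1.4}).
$$

Its other blocks differ from those of the identity by $O(g^{0.2}\rho)$. Hence

$$
AZYA=\mathcal T(B)+O(\Gamma^2/g),\qquad\mathcal T(B)=\begin{pmatrix}B&1\\-1&0\end{pmatrix}. \tag{15}
$$

A block lasts $O(N+\ln g)$, and its propagator depends continuously on $B$.

*Arbitrary operations* – Symplectic matrices are known to be products of a few shears [13]. We need a version with norm bounds: every symplectic $S$ is a product of 20 matrices $\mathcal T(B_i)$ with $\|B_i\|\le C\|S\|^2$.

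For one mode,

$$
\mathcal T(b_3)\mathcal T(b_2)\mathcal T(b_1)=\begin{pmatrix}*&b_2b_3-1\\1-b_1b_2&-b_2\end{pmatrix},
$$

which covers every $M'\in{\rm SL}(2,\mathbb R)$ with $M'_{22}\ne0$. For general $M$, take $M'=\mathcal T(b_4)^{-1}M$ and choose $b_4=\pm1$ so that $|M'_{22}|=|M_{12}|+|M_{22}|\ge1/\|M\|$. Four factors with $|b_i|\le C\|M\|^2$ then give $M$.

A real orthogonal change of modes $O$ turns $\mathcal T(B)$ into $\mathcal T(OBO^{\sf T})$. So four factors also give any matrix that splits into single-mode operations after such a change. Every $S$ is a product of five matrices of this kind. Indeed, the Euler decomposition [14] writes $S$ as a layer of single-mode squeezers between two passive operations. The unitary matrix $\Phi\Lambda\Phi^\dagger$ of a passive operation, with $\Lambda$ diagonal, is the product of the symmetric unitaries $\Phi\Lambda\Phi^{\sf T}$ and $\bar\Phi\Phi^\dagger$. Each of these is diagonalised by a real orthogonal matrix, because its real and imaginary parts are commuting symmetric matrices.

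*Removing the error* – Let $\mathcal U(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix}$ and $\mathcal N(B)=\begin{pmatrix}1&0\\B&1\end{pmatrix}$, so that $\mathcal T(B')\mathcal T(B)=-\mathcal U(-B')\mathcal N(B)$. With $\Theta={\rm diag}(1,\dots,n)/n$, six ideal blocks give $-\Pi$, where

$$
\Pi=\mathcal U(B_1)\,\mathcal N(1)\,\mathcal U(B_2)\,\mathcal N(\Theta-1)\,\mathcal U(B_3)\,\mathcal N(B_0-\Theta).
$$

When all the $B_i$ vanish, $\Pi=1$. The term linear in the $B_i$ is the element $\xi$ of the symplectic Lie algebra with blocks

$$
\xi_{11}=-B_2-B_3\Theta,\qquad\xi_{12}=B_1+B_2+B_3,\qquad\xi_{21}=B_0-B_2-\Theta B_3\Theta.
$$

Every $\xi$ arises in this way. Take $B_3$ with zero diagonal and $(B_3)_{ab}=n(\xi_{11}^{\sf T}-\xi_{11})_{ab}/(b-a)$, and solve in turn for $B_2$, $B_1$ and $B_0$. These matrices are symmetric, linear in $\xi$, and of norm $O(n^2\|\xi\|)$. Thus $\Pi(\xi)=1+\xi+O(n^4\|\xi\|^2)$ for $\|\xi\|\le n^{-2}$.

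Let $S'$ be the target in the working frame, so that $\|S'\|\le C\|S\|$. Run the 20 blocks for $-S'$ and then the six blocks for $-\Pi(\xi)$. The true propagator $\Sigma(\xi)$ is symplectic and continuous in $\xi$. All 26 blocks have $\|B\|\le C\|S\|^2$, so Eq. (15) and a telescoping sum give

$$
\Sigma(\xi)S'^{-1}=\Pi(\xi)+O(\epsilon),\qquad\epsilon=\frac{N^2\|S\|^{55}}{w^4g},
$$

provided that $\epsilon\le c$. This condition also ensures $g\ge C\Gamma$.

For small $\xi$ and $\epsilon$, the principal logarithm $F(\xi)=\ln[\Sigma(\xi)S'^{-1}]$ lies in the Lie algebra and obeys $\|F(\xi)-\xi\|\le C(n^4\|\xi\|^2+\epsilon)$. Take $r=c/n^4$ with $c$ small, and take the least even $L$ for which $\epsilon\le cr$. Then $\xi\mapsto\xi-F(\xi)$ maps the ball $\|\xi\|\le r$ into itself. At a fixed point $F(\xi)=0$, that is, $\Sigma(\xi)=S'$ exactly.

This choice has $\ln g=O(\ln N+\ln(1/w)+\ln\|S\|)$. The 26 blocks therefore last $O(N+\ln(1/w)+\ln\|S\|)$, which proves (A) and (B).

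***Speed limits*** – Each term in these bounds is necessary.

**(C)** *Under the hypotheses of (A) or (B), and for any $s_0\ge2$, the least time within which every $S$ with $\|S\|\le s_0$ can be realised is given, up to a constant factor, by Eq. (3) or Eq. (4) with $\|S\|=s_0$.*

We give one lower bound for each term. The hypotheses imply $\eta+10\kappa\le1$.

*Squeezing* – Along a classical trajectory, $\frac{d}{dt}(|x|^2+|p|^2)=-2p^{\sf T}(K-1)x$, and $\|K-1\|\le\eta+2\kappa\le1$. Hence $T\ge2\ln\|S\|$.

*Coupling* – We use an estimate of Lieb–Robinson type [15]. In the frame rotating at unit frequency, the $2\times2$ block of the generator that connects ions $j$ and $k$ has norm at most $(\eta+W')_{jk}$, where $W'=W+\kappa$ and scalars stand for multiples of the identity. Equation (2) gives $W'^2\le10\kappa W'$ entrywise. Summing the Dyson series, the block of $S(T)$ that connects the end ions has norm at most

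$$
e^{\eta T}\,[e^{TW'}]_{1n}\le wT\,e^{(\eta+10\kappa)T}\le w\,e^{2T}.
$$

Swapping these two ions thus requires $T\ge\frac12\ln(1/w)$.

*Number of modes* – Schedules with $n$ waveforms and duration at most $T$ form finitely many families. Each family has at most $2nT/\tau$ parameters, namely the values and the holding times. The propagator is locally Lipschitz in these parameters, and ${\rm Sp}(2n,\mathbb R)$ has dimension $n(2n+1)$. The reachable set therefore has measure zero if $T<\pi n/4$.

With two waveforms and $n$ static offsets there are at most $4T/\tau+n$ parameters, and the same holds for $T<\pi n^2/8$. Only this bound uses the minimal holding time.

The set $\|S\|\le s_0$ contains a squeezer of norm $s_0$, the swap of the end ions, and an open set. The worst-case time is at least the average of the three bounds, which proves (C).

*Necessity of amplification* – Let $z={\rm diag}(z_j)$ and $\Omega_z=\begin{pmatrix}0&z\\-z&0\end{pmatrix}$. The local frequencies commute with $z$, so for any schedule

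$$
\frac{d}{dt}\,S^{\sf T}\Omega_zS=S^{\sf T}\big([W,z]\oplus0\big)S.
$$

For a uniform chain of spacing $d$, the row sums give $\|[W,z]\|\le\pi^2dw_{12}/3$. Swapping the end ions changes $\Omega_z$ by a matrix of norm $(n-1)d$. If $\|S(t)\|\le g_{\max}$ throughout, the swap therefore takes

$$
T\ge\frac{3(n-1)}{\pi^2\,w_{12}\,g_{\max}^2}. \tag{16}
$$

This is a form of the linear light cone of free bosons [16]. Every scheme with bounded transient squeezing, including any mesh of beam splitters driven through the trapping frequencies, thus needs a time of order $n/w_{12}$ or more. For the same chain, (A) gives $O(n+\ln(1/w_{12}))$ for every passive operation.

***Conclusions*** – Frequency control gives all of linear optics on weakly coupled radial modes exactly. The optimal duration is set by the trap period, with the Coulomb coupling entering only through its logarithm. Time-dependent addressing of individual ions is not needed: given static offsets, a uniform modulation and a gradient suffice, again in optimal time. The uniform modulation alone cannot do this, since it never mixes the normal modes.

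These results concern the closed harmonic model (1), with exact calibration and sudden switching. The static tuning and the last correction are existence arguments, and we have not optimised the constants. The transient gain is a large power of $n\|S\|/w$. Equation (16) shows that some power is unavoidable, but anharmonicity, heating and calibration errors will limit the gain that can be used in practice. The best duration at a prescribed maximal gain remains open, as does the case of couplings larger than the ladder step.
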